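\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\ty}{\tilde{\mathbf{y}}}
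\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\isi}{\mathrm{ISI}}

\begin{document}
\title{Codes with optimal redundancy for an adversarial nanopore channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the adversarial nanopore channel of Xie and Chen, a $q$-ary string of length $n$ is read as a sequence of overlapping $\ell$-mers, and up to $t$ errors are applied to this sequence. For all fixed $q,\ell\geq 2$ and $t\geq 1$, we construct codes with deterministic polynomial-time encoding and decoding and with redundancy $\max\{t,2t-2\lambda\}\log_q n+O(1)$. Here $\lambda=\lfloor \ell/2\rfloor$ for insertions, deletions and substitutions of $\ell$-mers, and $\lambda=\lfloor 2\ell/3\rfloor$ for insertions and deletions. The redundancy is optimal up to an additive constant whenever $t\leq 2\lambda$. This includes every $t\leq \ell-1$ for edits and every $t\leq \ell$ for deletions. The leading term $t\log_q n$ was previously attained for $t$ up to about $\ell/6$ and $\ell/2$, respectively, apart from a few small cases. For every $t\geq 2$, our leading coefficient is also smaller than the coefficient $2t-1$ inherited from the best known classical edit codes.
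\end{abstract}

\section{Introduction}
Each measurement taken by a nanopore sequencer depends on a window of several consecutive nucleotides. This inter-symbol interference (ISI) is accompanied by synchronization errors, since windows may be skipped or read more than once. Probabilistic models of these effects appear in \cite{mao}, and deterministic models in \cite{hulett,banerjee}, among others. We work with the model of Xie and Chen \cite{xc}, in which the receiver sees the sequence of length-$\ell$ windows, or $\ell$-mers, after an adversary has applied at most $t$ errors to it. For $\ell=2$, this is essentially the symbol-pair read channel \cite{cassuto} with synchronization errors \cite{cheevu}.

Xie and Chen proved that correcting $t$ deletions of $\ell$-mers requires redundancy $t\log_q n-O(1)$. They constructed explicit codes with redundancy $t\log_q n+\Theta(\log\log n)$ that correct $t$ deletions when $t\leq\min\{(\ell-1)/2,(\ell+2)/3\}$, and $t$ edits when $t\leq\min\{(\ell-1)/4,(\ell+2)/6\}$. They asked what happens for larger $t$, and whether the second term can be made constant. For deletions, Ye and Ge \cite{yg} obtained $t\log_q n+O(1)$ when $t\leq \ell/2$, with a further $O(\log\log n)$ symbols in the efficiently encodable version. They also obtained the coefficient $2t-1$ for $\ell=2t-1$, $t\geq3$, and treated $(\ell,t)\in\{(2,2),(3,2),(3,3)\}$ separately. In these three cases their coefficients are $2,2,5$ for binary codes and $4,3,7$ for nonbinary codes. The general constructions of both papers track periodic substrings. They need $t$ to be small so that these substrings overlap little and can be matched between input and output.

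For other parameters, one can keep only the last symbol of each received $\ell$-mer and use a classical $t$-edit-correcting code. Levenshtein's greedy argument \cite{lev66} gives redundancy $2t\log_q n+O(1)$. En Gad \cite{engad} recently lowered this to $(2t-1)\log_q n+O(\log\log n)$ for $t\geq2$, nonconstructively. The coefficient $2t$ is attained explicitly in \cite{bui,xcmulti,gsy}.

\indent{\em Our contributions.}
We treat two error models together. The \emph{edit model} allows insertions, deletions and substitutions of $\ell$-mers. The \emph{indel model} allows insertions and deletions, and so contains the deletion-only channel. Put
\begin{equation}\label{eq:param}
\lambda=\begin{cases}\lfloor \ell/2\rfloor & \text{in the edit model},\\ \lfloor 2\ell/3\rfloor & \text{in the indel model},\end{cases}
\qquad\qquad \rho=\max\{t,\,2t-2\lambda\}.
\end{equation}
For all fixed $q,\ell\geq2$ and $t\geq1$, we give explicit codes that correct $t$ errors with redundancy $\rho\log_q n+O(1)$ (Theorem~\ref{thm:main}). Consequently, the optimal redundancy is
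\[
t\log_q n+O(1)\qquad\text{for}\qquad
\begin{cases} t\leq 2\lfloor \ell/2\rfloor & \text{edits},\\ t\leq 2\lfloor 2\ell/3\rfloor & \text{deletions, or insertions and deletions}.\end{cases}
\]
Both ranges contain all $t\leq\ell-1$, the regime in which the adversary cannot remove every $\ell$-mer covering a symbol. The second also contains the three small cases of \cite{yg}, over every alphabet. For $t>2\lambda$, our coefficient $2t-2\lambda$ improves on $2t-1$, but we do not know whether it is optimal.

We do not track general periodic substrings. Instead, we cut a string into blocks at its runs of length at least $\lambda$, and give each block a Sidon-type weight that depends on its index, the length of its run, and a hash of its remaining content. Any cheap error changes at most as many weights as it costs. The other errors, notably those that shift the block indices, are so expensive that few strings can be reached with them. These strings are separated by choosing the modulus of the Sidon set at random.

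Several ingredients have earlier sources. Sidon-type checksums of run or pattern lengths are used in \cite{lev65,kt,xc}, and hashing the segments between markers is used in \cite{bgz}. We write the Bose-Chowla construction \cite{bc} as a characteristic polynomial, as in set reconciliation \cite{mtz}, and randomize its modulus as in Rabin's fingerprints \cite{rabin}. Our encoder is a form of enumerative coding \cite{cover}. The idea of encoding, prefix by prefix, into the non-confusable words of one syndrome class appears in work of Gabrys, Singhvi and Yaakobi \cite{gsy} on binary edit codes, which we know through its description in \cite{xcmulti}.

\indent{\em Paper outline.}
Section~\ref{sec:model} describes the channel and the effect of errors on blocks. Section~\ref{sec:bounds} bounds the optimal code size from both sides. Section~\ref{sec:con} makes the codes explicit, and Section~\ref{sec:re} lists what remains open.

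\section{Channel model and structural results}\label{sec:model}
Let $\Sigma_q=\{0,\ldots,q-1\}$. The integers $q,\ell\geq2$ and $t\geq1$ are fixed, $n$ is sufficiently large, and implicit constants depend only on $q,\ell,t$. A word $\bx\in\Sigma_q^n$ is placed between two known adapters of length $\ell$, giving the \emph{input string} $\tx=(x_{-\ell+1},\ldots,x_{n+\ell})$. Its $\ell$-mer sequence is $\isi_\ell(\tx)=(\bs_0,\ldots,\bs_{n+\ell})$, where $\bs_i=(x_{i-\ell+1},\ldots,x_i)$. As in \cite{xc}, the adapters $\bs_0$ and $\bs_{n+\ell}$ remain the first and last $\ell$-mers, and the adversary applies at most $t$ errors between them. The redundancy of a code $\cC\subset\Sigma_q^n$ is $n-\log_q|\cC|$. We fix one of the two error models, with $\lambda$ and $\rho$ as in \eqref{eq:param}. Note that $1\leq\lambda\leq\ell-1$.

\begin{definition}[Neighbors]
Distinct words $\bx,\by\in\Sigma_q^n$ are neighbors, written $\bx\sim\by$, if at most $2t$ errors, applied between the adapters, transform $\isi_\ell(\tx)$ into $\isi_\ell(\ty)$.
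\end{definition}

Two distinct words that can produce the same output are neighbors. For neighbors $\bx,\by$, take an alignment of the two $\ell$-mer sequences that has cost at most $2t$ and matches the adapters. The matched $\ell$-mers form maximal intervals, which we call \emph{stretches}. Between two consecutive stretches lies a \emph{burst}, which replaces $a$ $\ell$-mers of $\tx$ by $b$ $\ell$-mers of $\ty$. We may assume that its two sides differ, since otherwise they can be matched. The two matched $\ell$-mers adjacent to a burst are its \emph{boundary}. The \emph{cost} of the burst is
\[
\gamma=\max\{a,b\}\ \text{ in the edit model},\qquad \gamma=a+b\ \text{ in the indel model}.
\]
The costs are positive and sum to at most $2t$. By \eqref{eq:param}, in both models,
\begin{align}
a>b\geq\ell-\lambda&\implies\gamma\geq\lambda+1,\label{eq:c1}\\
a\geq\ell+1,\ b\geq\ell-\lambda&\implies\gamma\geq2\lambda+1,\label{eq:c2}\\
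a=b=\ell&\implies\gamma\geq2\lambda.\label{eq:c3}
\end{align}

A \emph{script} lists the bursts, each with its position in $\isi_\ell(\tx)$, its two sides, and its boundary. We fix one script for each ordered pair of neighbors. The word $\bx$ and the script determine $\by$. There are $O(n^k)$ possible scripts with $k$ bursts, so every word has $O(n^{2t})$ neighbors. Since a burst preserves its boundary, the bursts can be applied one at a time, and each intermediate sequence is the $\ell$-mer sequence of some string.

\subsection{Blocks}
A \emph{run} is a maximal constant substring. It is \emph{long} if its length is at least $\lambda$, and \emph{short} otherwise.

\begin{definition}[Blocks and cores]
The $\lambda$-th position of a long run is a marker, and the later positions of that run are surplus. For a string $\bz$, let $M(\bz)$ and $S(\bz)$ be the numbers of markers and of surplus positions. Cutting $\bz$ immediately before each marker gives blocks numbered $0,\ldots,M(\bz)$. Let $m_j(\bz)$ be the number of surplus positions in block $j$. The core $\bu_j(\bz)$ is block $j$ with these positions removed.
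\end{definition}

\begin{example}
For $\lambda=3$, the blocks of $\mathtt{ACGGGGTACCCTT}$ are $\mathtt{ACGG}$, $\mathtt{GGTACC}$ and $\mathtt{CTT}$. The cores are $\mathtt{ACGG}$, $\mathtt{GTACC}$ and $\mathtt{CTT}$, and $(m_0,m_1,m_2)=(0,1,0)$.
\end{example}

The surplus positions of a block directly follow its marker, so the cores and the numbers $m_j$ determine the string. Hence
\[
D(\bz,\bz')=\sum_j|m_j(\bz)-m_j(\bz')|+2\,\bigl|\{j:\bu_j(\bz)\neq\bu_j(\bz')\}\bigr|
\]
is a metric on the strings with a given number of markers. For $\bx\in\Sigma_q^n$, we write $M(\bx)$, $\bu_j(\bx)$, and so on, for the quantities attached to $\tx$.

\begin{lemma}\label{le:runs}
Suppose that $M(\bz)=M(\bz')$ and that one of these strings arises from the other by one of the following operations.
\begin{enumerate}[label=(\alph*)]
\item The length of a run changes from $r\geq1$ to $r'\geq1$. Then $D(\bz,\bz')=|r-r'|$ if the run is long, and $D(\bz,\bz')\leq2$ if it is short.
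\item Some new runs are inserted between two runs, and no runs merge. Then $D(\bz,\bz')\leq2$.
\item A run $c^r$ is replaced by $c^{r_1}c'c^{r_2}$, where $c'\neq c$ and $1\leq r_1,r_2\leq r$. Then $D(\bz,\bz')\leq\max\{2,\ r-r_1-r_2+\lambda+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the run is long in both strings or short in both. Accordingly, only one $m_j$ or only one core changes. In (b), all new runs must be short, so only one core changes. In (c), we must have $\lambda\geq2$, as otherwise two markers are created. If $r<\lambda$, only one core changes. If $r\geq\lambda$, exactly one of $r_1,r_2$ is at least $\lambda$. Then one core changes, and one $m_j$ changes by $r-\max\{r_1,r_2\}$, which is at most $r-r_1-r_2+\lambda-1$.
\end{proof}

The next lemma is the main structural result. It says that creating or destroying a marker is expensive, and that other cheap bursts move a string by no more than their cost.

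\begin{lemma}\label{le:burst}
Let $\bz$ and $\bz'$ differ by a single burst of cost $\gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $M(\bz)\neq M(\bz')$, then $\gamma\geq\lambda+1$.
\item If $M(\bz)=M(\bz')$ and $\gamma\leq2\lambda$, then $D(\bz,\bz')\leq\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the burst have $a$ $\ell$-mers in $\bz$ and $b$ in $\bz'$. By symmetry, assume $a\geq b$. Both claims are trivial if $\gamma\geq 2\lambda+1$, so by \eqref{eq:c2} we may assume that
\begin{equation}\label{eq:narrow}
a\leq\ell\quad\text{or}\quad b<\ell-\lambda.
\end{equation}
In particular, either $b\leq\ell-1$ or $a=b=\ell$.

Suppose first that $b\leq\ell-1$. In $\bz'$, the two boundary $\ell$-mers overlap in a string $\bp$ of length $\kappa=\ell-1-b\geq0$. Cutting after the left boundary $\ell$-mer, we can write
\[
\bz'=UV,\qquad \bz=U\bw V,\qquad |\bw|=\delta:=a-b,
\]
where both $U$ and $U\bw$ end with $\bp$. We have $1\leq\delta\leq\gamma$, because $\bz\neq\bz'$. Note that $\kappa<\lambda$ is equivalent to $b\geq\ell-\lambda$.

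\emph{Case 1: $\bp$ contains two different symbols.} Write $\bp=\bp_1\bp_2$, where $\bp_1$ ends with $c$ and $\bp_2$ begins with $c'\neq c$. Write $U=U'\bp_2$ and $U\bw=U'\bw'\bp_2$. Both $U'$ and $U'\bw'$ end with $c$. Since $\bw'\bp_2=\bp_2\bw$, the string $\bw'$ begins with $c'$. Thus $\bz$ arises from $\bz'$ by inserting $\bw'$ between two runs without merging, and $\bw'$ has at least two runs. If one of them is long, then $M(\bz)\neq M(\bz')$ and $\gamma\geq\delta\geq\lambda+1$. Otherwise $M(\bz)=M(\bz')$, and $D(\bz,\bz')\leq2\leq\delta$ by Lemma~\ref{le:runs}(b).

\emph{Case 2: $\bp=c^\kappa$ with $\kappa\geq1$, and $\bw=c^\delta$.} A run of $\bz'$ of length at least $\kappa$ grows by $\delta$. If it is long, then $M(\bz)=M(\bz')$ and $D(\bz,\bz')=\delta$. If it is short, then $\kappa<\lambda$, so $\gamma\geq\lambda+1\geq2$ by \eqref{eq:c1}. This gives (i), and Lemma~\ref{le:runs}(a) gives (ii).

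\emph{Case 3: $\kappa=0$, or $\bp=c^\kappa$ with $\kappa\geq1$ and $\bw\neq c^\delta$.} Here $\delta\geq\kappa+1$, since otherwise $\bw$ would be a suffix of $\bp$. Hence $\gamma\geq a\geq\ell\geq\lambda+1$, which gives (i). Now let $M(\bz)=M(\bz')$. If $\kappa\geq\lambda$, then $U$ and $V$ carry the same markers in both strings. But $\bw$ contains a symbol other than $c$ and ends with $c^\kappa$, so it carries an additional marker, a contradiction. Hence $\kappa<\lambda$, and \eqref{eq:narrow} gives $a=\ell$, that is, $\delta=\kappa+1$.

If $\kappa\geq1$, then $\bw=c'c^\kappa$ with $c'\neq c$. This is operation (c) of Lemma~\ref{le:runs} with $r=r_1+r_2-\kappa$. If $\kappa=0$, a single symbol is inserted. This is operation (a) with $|r-r'|=1$, operation (b), or operation (c) with $r=r_1+r_2$. In all these situations $D(\bz,\bz')\leq\lambda+1\leq\gamma$.

\emph{Case 4: $a=b=\ell$.} Exactly one symbol lies between the boundary $\ell$-mers, so $\bz=UcV$ and $\bz'=Uc'V$ with $c\neq c'$. By \eqref{eq:c3}, $\gamma\geq2\lambda\geq\lambda+1$. It therefore suffices to show that $M(\bz)=M(\bz')$ implies $D(\bz,\bz')\leq2\lambda$. Let $c_L$ be the last symbol of $U$ and $c_R$ the first symbol of $V$.

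If $\lambda=1$, the two strings have the same number of runs. So either a run of length one changes its symbol, or the border between two runs moves by one position. In both situations $D(\bz,\bz')=2$.

Let $\lambda\geq2$ and $c_L=c_R$. Either a run of length one changes its symbol, which affects one core, or we have operation (c) with $r=r_1+r_2+1$. Thus $D(\bz,\bz')\leq\lambda+2\leq2\lambda$.

Finally, let $\lambda\geq2$ and $c_L\neq c_R$. Each of $\bz,\bz'$ arises from $UV$ by lengthening a run by one or by inserting a run of length one. If $M(UV)=M(\bz)$, then $D(\bz,\bz')\leq2+2$ by Lemma~\ref{le:runs}. Otherwise both operations lengthen a run of length $\lambda-1$. The two strings then differ in that one has the runs $c_L^{\lambda}c_R^{\lambda-1}$ where the other has $c_L^{\lambda-1}c_R^{\lambda}$. No $m_j$ changes, and only two cores do. Again $D(\bz,\bz')\leq4\leq2\lambda$.
\end{proof}

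\begin{remark}
The value of $\lambda$ balances two ways of creating a marker. One adds a period to a long repetition of $0^\lambda1$, with $(a,b)=(\lambda+1,0)$. The other lengthens a run from $\lambda-1$ to $\lambda$, with $(a,b)=(\ell-\lambda+1,\ell-\lambda)$.
\end{remark}

\subsection{Neighbors with the same number of markers}
Since $\lambda+1\leq\ell$, the $\ell$-mer $\bs_i$ determines whether position $i$ is a marker, surplus, or neither. A burst therefore changes each of $M$ and $S$ by at most $\max\{a,b\}$, and so
\begin{equation}\label{eq:MS}
|M(\bx)-M(\by)|\leq2t,\qquad |S(\bx)-S(\by)|\leq2t\qquad\text{whenever }\bx\sim\by.
\end{equation}
We identify position $i\geq0$ with $\bs_i$, and regard the negative positions as part of the first stretch. Along a stretch, the block index of a position of $\ty$ exceeds that of the matched position of $\tx$ by a constant. We call this constant the \emph{offset} of the stretch. It is determined by the script. The first stretch has offset $0$, and so does the last if $M(\bx)=M(\by)$.

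\begin{definition}[Near and far scripts]
A script is far if some stretch with nonzero offset has more than $\sqrt n$ positions. Otherwise it is near.
\end{definition}

\begin{lemma}\label{le:few}
Let $\bx\sim\by$ and $M(\bx)=M(\by)$. If $D(\bx,\by)>2t$, or if the script is far, then the script has at most $2t-2\lambda\leq\rho$ bursts.
\end{lemma}
\begin{proof}
Suppose that every burst preserves $M$ and costs at most $2\lambda$. Then all offsets vanish, and $D(\bx,\by)\leq2t$ by Lemma~\ref{le:burst}(ii) and the triangle inequality. This contradicts the hypothesis. So either one burst costs at least $2\lambda+1$, or some burst changes $M$. In the latter case at least two bursts change $M$, and each costs at least $\lambda+1$ by Lemma~\ref{le:burst}(i). In both cases the total cost exceeds the number of bursts by at least $2\lambda$.
\end{proof}

\begin{lemma}\label{le:near}
Fix $\bx$, and consider its neighbors $\by$ with $M(\by)=M(\bx)$ and a near script. Each of them satisfies $D(\bx,\by)=O(\sqrt n)$. The sum of $D(\bx,\by)$ over those whose script has at most $\rho$ bursts is $O(n^\rho)$.
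\end{lemma}
\begin{proof}
Call a position of $\tx$ or $\ty$ exceptional if it lies in a burst or in a stretch with nonzero offset, and let $L$ be the number of exceptional positions. The other positions are matched in order, and the matching preserves symbols, block indices and surplus positions. Hence $\sum_j|m_j(\bx)-m_j(\by)|\leq L$. Moreover, block $j$ is the same in both strings unless it contains an exceptional position in one of them. It follows that $D(\bx,\by)\leq3L=O(\sqrt n)$.

If all offsets vanish, then $L=O(1)$, and there are $O(n^\rho)$ scripts with at most $\rho$ bursts. Otherwise two of the bursts are separated by a stretch of at most $\sqrt n$ positions. There are $O(n^{\rho-1/2})$ such scripts, and each contributes $O(\sqrt n)$.
\end{proof}

We will also need to count neighbors that differ only in their cores. The following bound has no logarithmic factor, which is needed for the $O(1)$ term in the redundancy.

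\begin{lemma}\label{le:cores}
Fix $\nu\geq1$ and choose $\bx\in\Sigma_q^n$ uniformly. The expected number of neighbors $\by$ that have the same $M$ and the same $m_j$'s as $\bx$, and differ from it in exactly $\nu$ cores, is $O_\nu(n^\nu)$.
\end{lemma}
\begin{proof}
Reading the last symbol of each $\ell$-mer shows that $\ty$ is within $2t$ symbol edits of $\tx$. So for each position $i$, the suffixes $\tx_{\geq i}$ and $\ty_{\geq i}$ starting at $i$ are within $4t$ symbol edits of each other. Let $\tau_i$ be the length of the shortest prefix of $\tx_{\geq i}$ that contains $4t+1$ disjoint copies of $10^\lambda$. If there is no such prefix, let $\tau_i$ be the length of $\tx_{\geq i}$. One of these copies survives any $4t$ edits, and its last position is then a marker.

Consequently, a block of $\ty$ that starts at position $i$ has length at most $\tau_i+4t$. It is a prefix of a string obtained by at most $4t$ edits from the first $\tau_i+8t$ symbols of $\tx_{\geq i}$. Given $\bx$ and $i$, there are thus at most $C\tau_i^{4t+1}$ possibilities for this block, where $C$ is a constant.

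The word $\by$ is determined by $\bx$ together with the starting positions and contents of its $\nu$ changed blocks. Indeed, $\ty$ can be rebuilt from left to right, copying block $j$ of $\tx$ whenever no changed block starts at the current position. (A block is empty only if it is block $0$ and $\lambda=1$, and then it is unchanged.) The number of words $\by$ is therefore at most
\[
\Bigl(C\sum_i\tau_i^{4t+1}\Bigr)^\nu\leq C^\nu(n+2\ell)^{\nu-1}\sum_i\tau_i^{(4t+1)\nu}.
\]
Disjoint windows of $\bx$ equal $(10^\lambda)^{4t+1}$ independently and with constant probability. Hence $\tau_i$ has an exponential tail, uniformly in $i$ and $n$, and each of its moments is bounded. Taking expectations completes the proof.
\end{proof}

\section{Existential bounds on the optimal code size}\label{sec:bounds}
The upper bound is due to Xie and Chen \cite{xc}. We include a short proof to make clear that it needs no relation between $t$ and $\ell$.

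\begin{theorem}[\cite{xc}]\label{thm:ub}
If $\cC\subset\Sigma_q^n$ corrects $t$ deletions of $\ell$-mers, then $|\cC|=O(q^nn^{-t})$.
\end{theorem}
\begin{proof}
Divide the coordinates into disjoint windows of length $\ell+2$. By the Chernoff bound, there is a constant $c>0$ such that all but $q^ne^{-\Omega(n)}$ words have at least $cn$ windows equal to $10^\ell1$. For such a word, delete the $\ell$-mer $0^\ell$ in any $t$ of these windows. The output is the $\ell$-mer sequence of a word of length $n-t$. Different choices shorten different sets of runs, so they give different outputs. Thus $|\cC|\leq q^{n-t}/\binom{\lceil cn\rceil}{t}+q^ne^{-\Omega(n)}$.
\end{proof}

\subsection{A digest based on Sidon sets}
Let $K\geq2$ be a constant to be chosen later. In this section, implicit constants do not depend on $K$. Let $N$ be the power of two with $Kn\leq N<2Kn$, and let $\F$ be the field of order $4N$. Fix disjoint subsets $\cA=\{\alpha_1,\ldots,\alpha_N\}$ and $\cB$ of $\F$, each of size $N$. Let $\cQ$ be the set of monic irreducible polynomials in $\F[X]$ of degree $\rho$ that have no root in $\cA\cup\cB$. If $\rho=1$, then $|\cQ|=2N$. If $\rho\geq2$, the standard count of irreducible polynomials gives $|\cQ|\geq(4N)^\rho/(2\rho)$. In both cases $|\cQ|\geq N^\rho$.

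Every factor $X-\alpha$ with $\alpha\in\cA\cup\cB$ is invertible modulo every $Q\in\cQ$. If $A\neq B$ are polynomials of degree at most $d$, then $A-B$ has at most $d$ monic irreducible factors. Hence, for a uniform $Q\in\cQ$,
\begin{equation}\label{eq:rabin}
\Pr(A\equiv B \bmod Q)\leq d/N^\rho.
\end{equation}

The cores will receive pseudorandom labels in $\cB$. Let $\F'$ be the smallest field of characteristic two with $|\F'|\geq n^{2t+4}$. Fix a map $\pi\colon\F'\to\cB$ with fibers of equal size, and injections $\iota\colon\{0,\ldots,n+2\ell\}\to\F'$ and $\iota'\colon\Sigma_q\to\F'\setminus\{0\}$. For an index $j$ and a string $\bu=(u_1,\ldots,u_s)$, set
\[
f_{j,\bu}(Y)=\iota(j)+\sum_{i=1}^s\iota'(u_i)Y^i.
\]
Distinct pairs $(j,\bu)$ give distinct polynomials. Put $\theta=4t+2$.

\begin{definition}[Digest]
A seed is a triple $\sigma=(\xi,g,Q)$, where $\xi\in\F'$, $g\in\F'[Y]$ has degree less than $2\theta$, and $Q\in\cQ$. Define $\beta(j,\bu)=\pi(g(f_{j,\bu}(\xi)))\in\cB$ and
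\[
P_\bx(X)=\prod_{j=1}^{M(\bx)}(X-\alpha_j)^{m_j(\bx)}\prod_{j=0}^{M(\bx)}\bigl(X-\beta(j,\bu_j(\bx))\bigr).
\]
The digest of $\bx$ is
\[
h_\sigma(\bx)=\bigl(M(\bx)\bmod(2t+1),\ \ S(\bx)\bmod(2t+1),\ \ P_\bx\bmod Q\bigr).
\]
\end{definition}

There are polynomially many seeds, and the digest takes at most $(2t+1)^2(4N)^\rho$ values. Below, $\sigma$ is a uniformly random seed. The next two lemmas treat the collisions to which \eqref{eq:rabin} does not apply, or for which it is too weak.

\begin{lemma}\label{le:labels}
Suppose that $M(\bx)=M(\by)$ and that exactly $\nu\geq1$ cores differ. If $P_\bx=P_\by$ for some seed, then $m_j(\bx)=m_j(\by)$ for all $j$. Moreover,
\[
\Pr(P_\bx=P_\by)\leq(\nu/N)^{\min\{\nu,\theta\}}+O(n^{-2t-1}).
\]
\end{lemma}
\begin{proof}
The first claim holds because $\cA$ and $\cB$ are disjoint. If $P_\bx=P_\by$, then also the $\nu$ changed cores of $\bx$ and those of $\by$ receive the same multiset of labels. The $2\nu=O(n)$ polynomials $f_{j,\bu}$ involved are distinct and have degree $O(n)$. So they take distinct values at $\xi$, except with probability $O(n^3/|\F'|)=O(n^{-2t-1})$.

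Condition on a value of $\xi$ at which they are distinct. Any $2\theta$ of the $2\nu$ labels are then independent and uniform in $\cB$. Let $\nu'=\min\{\nu,\theta\}$. Each of the first $\nu'$ changed cores of $\bx$ must have the same label as some changed core of $\by$. There are $\nu^{\nu'}$ ways to choose these partners, and each choice succeeds with probability $N^{-\nu'}$.
\end{proof}

For a far script, the reduced fraction $P_\bx/P_\by$ may have degree of order $n$, and then \eqref{eq:rabin} loses a factor of $n$. We recover this factor from the randomness of $\bx$, by an argument in the spirit of Hal\'asz's anti-concentration inequality \cite{halasz}.

\begin{lemma}\label{le:far}
Fix a far script $T$, and fix $\xi$ and $g$. Choose $\bx$ uniformly among the words to which $T$ applies, and let $\by$ be the result of applying $T$. For an independent uniform $Q\in\cQ$,
\[
\Pr(P_\bx\equiv P_\by\bmod Q)=O(N^{-\rho}+n^{-\rho-1}).
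\]
\end{lemma}
\begin{proof}
Take a stretch with offset $e\neq0$ and more than $\sqrt n$ positions. The script prescribes only the symbols in its bursts and their boundaries. So all but $O(1)$ symbols of the stretch are independent and uniform, and they are copied into $\ty$. Divide these symbols into disjoint windows of length $2\lambda+3$. Call a window \emph{active} if it equals
\[
\bw_0=1\,0^{\lambda+1}1^{\lambda}\,0\qquad\text{or}\qquad \bw_1=1\,0^{\lambda}1^{\lambda+1}\,0.
\]
By the Chernoff bound, the number $W$ of active windows is $\Omega(\sqrt n)$, except with probability $e^{-\Omega(\sqrt n)}$. Condition on such a set of active windows and on all symbols outside them. The remaining choices form a uniform vector $\epsilon\in\{0,1\}^W$.

Let $j_i$ be the index, in $\tx$, of the marker of the inner run of zeros in the $i$-th active window. These indices are distinct and do not depend on $\epsilon$. Replacing $\bw_0$ by $\bw_1$ in this window changes $(m_{j_i},m_{j_i+1})$ from $(1,0)$ to $(0,1)$. It leaves all other $m_j$ and all cores unchanged. The same happens in $\ty$ at the index $j_i+e$. With $\zeta_j=(X-\alpha_{j+1})/(X-\alpha_j)$, we therefore have
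\[
\frac{P_\bx}{P_\by}=R\prod_{i=1}^W\eta_i^{\epsilon_i},\qquad \eta_i=\frac{\zeta_{j_i}}{\zeta_{j_i+e}},
\]
where $R$ does not depend on $\epsilon$. The $\zeta_j$ are multiplicatively independent in $\F(X)$. So are the $\eta_i$. Indeed, in a nontrivial product, take the smallest $j_i$ that occurs if $e>0$, and the largest if $e<0$. The corresponding $\zeta_{j_i}$ cannot cancel.

Fix $Q$. Let $F(\epsilon)$ be the indicator of the event $R\prod_i\eta_i^{\epsilon_i}\equiv1\bmod Q$, and let $\mu_Q=\E F(\epsilon)$. Call a set $I\subset\{1,\ldots,W\}$ \emph{bad} for $Q$ if $\prod_{i\in I}\eta_i^{\pm1}\equiv1\bmod Q$ for some choice of signs. The empty set is bad. Put $s=2\rho+2$. Let $v$ and $v'$ be independent, each the sum modulo $2$ of $s$ independent uniformly random unit vectors, and let $I$ be the support of $v+v'$. If $F(\epsilon)=F(\epsilon+v+v')=1$, then $I$ is bad. Since $I$ is independent of $\epsilon$, the Cauchy-Schwarz inequality gives
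\[
\mu_Q^2\leq\E_\epsilon\bigl(\E_vF(\epsilon+v)\bigr)^2=\E\bigl[F(\epsilon)F(\epsilon+v+v')\bigr]\leq\mu_Q\Pr(I\text{ is bad for }Q).
\]
Thus $\mu_Q\leq\Pr(I\text{ is bad for }Q)$, and it remains to average over $Q$.

The set $I$ is empty only if the $2s$ unit vectors can be grouped into equal pairs. This has probability $O(W^{-s})=O(n^{-\rho-1})$. If $I$ is nonempty, there are at most $2^{2s}$ choices of signs. By independence of the $\eta_i$, each choice gives a quotient of two distinct polynomials of degree at most $4s$. By \eqref{eq:rabin}, such an $I$ is bad with probability $O(N^{-\rho})$.
\end{proof}

\subsection{Counting collisions}
Let $B_\sigma(\bx)$ be the number of neighbors $\by$ of $\bx$ with $h_\sigma(\by)=h_\sigma(\bx)$.

\begin{theorem}\label{thm:avg}
There is a constant $K$ such that, for all sufficiently large $n$, some seed $\sigma$ satisfies $\sum_{\bx\in\Sigma_q^n}B_\sigma(\bx)\leq q^n/2$.
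\end{theorem}
\begin{proof}
Choose $\bx$ and $\sigma$ independently and uniformly. We bound $\E B_\sigma(\bx)$. If $\bx\sim\by$ and the digests agree, then $M(\bx)=M(\by)$ and $S(\bx)=S(\by)$ by \eqref{eq:MS}. We consider only such pairs, and distinguish three kinds of collision.

\emph{The script is near and $P_\bx=P_\by$.} By Lemma~\ref{le:labels}, all $m_j$ agree. So some number $\nu\geq1$ of cores differ, and $\nu=O(\sqrt n)$ by Lemma~\ref{le:near}. Summed over all $O(n^{2t})$ neighbors, the error term of Lemma~\ref{le:labels} contributes $O(1/n)$. For $\nu\geq\theta$, the main term is $O(n^{-\theta/2})=O(n^{-2t-1})$, which again contributes $O(1/n)$. For each $\nu<\theta$, Lemma~\ref{le:cores} shows that the main term contributes $O(n^\nu/N^\nu)=O(1/K)$.

\emph{The script is near and $P_\bx\neq P_\by$.} The polynomials $P_\bx$ and $P_\by$ are monic of the same degree $M(\bx)+S(\bx)+1$. Cancelling their common factors leaves distinct monic polynomials $A,A'$ of the same degree $d\leq D(\bx,\by)/2$. A collision means that $Q$ divides $A-A'$, which is nonzero and has degree less than $d$. This forces $d>\rho\geq t$, and so $D(\bx,\by)>2t$. By Lemma~\ref{le:few}, the script has at most $\rho$ bursts. For any fixed $\xi$ and $g$, the collision has probability at most $D(\bx,\by)/N^\rho$ by \eqref{eq:rabin}. By Lemma~\ref{le:near}, the total contribution is $O(n^\rho/N^\rho)=O(1/K)$.

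\emph{The script is far.} By Lemma~\ref{le:few}, only $O(n^\rho)$ scripts can occur. Applying Lemma~\ref{le:far} to each of them gives a total of $O(n^\rho/N^\rho+1/n)$.

Altogether, $\E B_\sigma(\bx)=O(1/K+1/n)$. This is at most $1/2$ when $K$ and $n$ are large enough.
\end{proof}

\begin{remark}
For this seed, at least half of all words have $B_\sigma(\bx)=0$. Those among them with a given digest form a code that corrects $t$ errors. Hence such codes exist with size $\Omega(q^nn^{-\rho})$.
\end{remark}

\section{Explicit construction}\label{sec:con}
From now on, $K$ is the constant of Theorem~\ref{thm:avg}. Appending a protected copy of the digest, as in \cite{xc}, would cost $\Theta(\log\log n)$ further symbols. We avoid this by encoding directly into the words that have a prescribed digest and no collision. We do not count these words exactly. A lower bound that is additive over prefixes is enough.

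For a seed $\sigma$, a digest value $\omega$, and a string $\bp$ of length at most $n$, define
\begin{equation}\label{eq:Phi}
\Phi_{\sigma,\omega}(\bp)=\sum_{\substack{\bx\in\Sigma_q^n \text{ with prefix }\bp\\ h_\sigma(\bx)=\omega}}\bigl(1-B_\sigma(\bx)\bigr).
\end{equation}
This integer may be negative.

\begin{proposition}\label{prop:dp}
Given $\sigma$, $\omega$ and $\bp$, the value $\Phi_{\sigma,\omega}(\bp)$ can be computed in time polynomial in $n$.
\end{proposition}
\begin{proof}
The digest can be computed in one left-to-right pass by a deterministic automaton with polynomially many states. The state holds the last symbol, the current run length capped at $\lambda+1$, the current block index, and the number of surplus positions modulo $2t+1$. It also holds the partial value of $f_{j,\bu_j}(\xi)$ for the current core, the next power of $\xi$, and the residue modulo $Q$ of the factors of $P_\bx$ found so far.

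The relation $\bx\sim\by$ is decided by a deterministic automaton with $O(1)$ states that reads the pairs $(x_i,y_i)$ in order. To see this, consider the usual table of distances between prefixes of the two $\ell$-mer sequences. Only entries within $2t$ of the diagonal matter, and they may be capped at $2t+1$ \cite{ukkonen}. The entries whose larger index is $i$ are determined by those whose larger index is $i-1$, together with the last $2t+1$ $\ell$-mers of each sequence. One further bit records whether $\bx\neq\by$.

Now \eqref{eq:Phi} is a difference of two counts. The first counts words $\bx$ with prefix $\bp$ and digest $\omega$. The second counts pairs $(\bx,\by)$ in which $\bx$ is such a word, $\by\sim\bx$, and $h_\sigma(\by)=\omega$. Each is the number of accepting paths of length $n$ in a deterministic automaton of polynomial size, with the first $|\bp|$ symbols of $\bx$ prescribed. Dynamic programming computes both, using integers of $O(n)$ bits.
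\end{proof}

\begin{construction}\label{con:main}
By trying all pairs, find $(\sigma,\omega)$ that maximizes $\Phi_{\sigma,\omega}(\varnothing)$, where $\varnothing$ is the empty string. Write $\Phi=\Phi_{\sigma,\omega}$ and $\Phi^+=\max\{\Phi,0\}$. A message is an integer $i$ with $0\leq i<\Phi(\varnothing)$. To encode it, start with $\bp=\varnothing$ and repeat the following step $n$ times. Find the symbol $c\in\Sigma_q$ such that
\begin{equation}\label{eq:step}
\sum_{c'<c}\Phi^+(\bp c')\leq i<\sum_{c'\leq c}\Phi^+(\bp c'),
\end{equation}
subtract the left-hand sum from $i$, and replace $\bp$ by $\bp c$. The final string is the codeword. Let $\cC$ be the set of all codewords.
\end{construction}

\begin{theorem}\label{thm:main}
Fix $q,\ell\geq2$, $t\geq1$, and either error model, and let $\lambda$ be as in \eqref{eq:param}. For all sufficiently large $n$, the code $\cC\subset\Sigma_q^n$ of Construction~\ref{con:main} corrects $t$ errors in the nanopore channel and has redundancy at most
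\[
\max\{t,\,2t-2\lambda\}\log_q n+O(1).
\]
It can be constructed, encoded and decoded deterministically in time polynomial in $n$. If $t\leq2\lambda$, its redundancy is $t\log_q n+O(1)$, which is optimal up to an additive constant.
\end{theorem}
\begin{proof}
We first check that $0\leq i<\Phi(\bp)$ holds throughout the encoding. It holds at the start. Since
\[
\Phi(\bp)=\sum_c\Phi(\bp c)\leq\sum_c\Phi^+(\bp c),
\]
there is a unique $c$ satisfying \eqref{eq:step}, and the updated value satisfies $0\leq i<\Phi(\bp c)$.

In particular, the final word $\bx$ has $\Phi(\bx)\geq1$. By \eqref{eq:Phi}, this means that $h_\sigma(\bx)=\omega$, $B_\sigma(\bx)=0$ and $\Phi(\bx)=1$. So the final value of $i$ is $0$, and the message equals the sum of the amounts subtracted. These amounts depend only on $\bx$. Thus the encoder is injective, and it can be inverted by $O(n)$ evaluations of $\Phi$.

For the seed of Theorem~\ref{thm:avg}, the values \eqref{eq:Phi} at $\bp=\varnothing$ sum to at least $q^n/2$ over all digest values. Therefore
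\[
|\cC|=\Phi(\varnothing)\geq\frac{q^n}{2(2t+1)^2(8Kn)^\rho},
\]
which is the claimed bound on the redundancy.

Given the channel output, the decoder lists the $O(n^t)$ $\ell$-mer sequences within $t$ errors of it. It keeps those of the form $\isi_\ell(\ty)$ with $\by\in\Sigma_q^n$ and $h_\sigma(\by)=\omega$. The transmitted word $\bx$ is kept. Any other word that is kept would be a neighbor of $\bx$ with the same digest, which is impossible because $B_\sigma(\bx)=0$. So the decoder finds $\bx$, and from it the message.

The fields $\F$ and $\F'$, the set of seeds, and the set of digest values all have polynomial size and can be listed by exhaustive search. Together with Proposition~\ref{prop:dp}, this gives polynomial running time. Finally, a code for either model corrects $t$ deletions, so optimality for $t\leq2\lambda$ follows from Theorem~\ref{thm:ub}.
\end{proof}

\begin{remark}
The search for $(\sigma,\omega)$ takes $n^{O(t^2)}$ time and is done once. Encoding and decoding take $n^{O(t)}$ time. The encoder is not systematic. In these respects the deletion codes of \cite{xc}, which are systematic and run in nearly linear time after preprocessing, remain preferable in their range.
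\end{remark}

\section{Concluding remarks}\label{sec:re}
We have determined the optimal redundancy of the adversarial nanopore channel, up to an additive constant, for $t\leq2\lfloor\ell/2\rfloor$ edits and for $t\leq2\lfloor2\ell/3\rfloor$ insertions and deletions. The codes attaining it are explicit. This extends the range of \cite{xc} to all $t\leq\ell-1$ and shows that the $\log\log n$ term there is not necessary.

The main question left open is whether $t\log_q n+O(1)$ is achievable for every $t$ and every $\ell\geq2$. We have neither proved nor disproved this. Our argument stops at scripts with two bursts of cost $\lambda+1$ that create and destroy a marker, together with $2t-2\lambda-2$ bursts of cost one. There are on the order of $n^{2t-2\lambda}$ such scripts. They shift the block indices, so the Sidon property does not apply to them, and we remove their collisions only by counting.

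It would also be useful to attain the same redundancy with a systematic encoder, or with a running time whose exponent does not depend on $t$.

\begin{thebibliography}{99}
\bibitem{mao} W.~Mao, S.~N. Diggavi, and S.~Kannan, ``Models and information-theoretic bounds for nanopore sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.
\bibitem{hulett} R.~Hulett, S.~Chandak, and M.~Wootters, ``On coding for an abstracted nanopore channel for DNA storage,'' in \emph{Proc. IEEE ISIT}, 2021.
\bibitem{banerjee} A.~Banerjee, Y.~Yehezkeally, A.~Wachter-Zeh, and E.~Yaakobi, ``Error-correcting codes for nanopore sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~7, 2024.
\bibitem{xc} H.~Xie and Z.~Chen, ``First-order optimal codes for an adversarial nanopore channel,'' arXiv:2601.21236, 2026.
\bibitem{cassuto} Y.~Cassuto and M.~Blaum, ``Codes for symbol-pair read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, 2011.
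\bibitem{cheevu} Y.~M. Chee and V.~K. Vu, ``Codes correcting synchronization errors for symbol-pair read channels,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{yg} Z.~Ye and G.~Ge, ``Deletion-correcting codes for the $\ell$-symbol read channel,'' arXiv:2606.26434, 2026.
\bibitem{lev66} V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, 1966.
\bibitem{engad} E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.
\bibitem{bui} Q.~D. Bui, S.~Wang, M.~Hagiwara, and V.~K. Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.
\bibitem{xcmulti} H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835, 2026.
\bibitem{gsy} R.~Gabrys, S.~Singhvi, and E.~Yaakobi, work on explicit binary $t$-edit-correcting codes with redundancy $2t\log_2n+O_t(1)$, 2026, as described in \cite[Sec.~1.1]{xcmulti}.
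\bibitem{lev65} V.~I. Levenshtein, ``Binary codes capable of correcting spurious insertions and deletions of ones,'' \emph{Probl. Inf. Transm.}, vol.~1, no.~1, 1965.
\bibitem{kt} M.~Kova\v{c}evi\'c and V.~Y.~F. Tan, ``Asymptotically optimal codes correcting fixed-length duplication errors in DNA storage systems,'' \emph{IEEE Commun. Lett.}, vol.~22, no.~11, 2018.
\bibitem{bgz} J.~Brakensiek, V.~Guruswami, and S.~Zbarsky, ``Efficient low-redundancy codes for correcting multiple deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018.
\bibitem{bc} R.~C. Bose and S.~Chowla, ``Theorems in the additive theory of numbers,'' \emph{Comment. Math. Helv.}, vol.~37, 1962.
\bibitem{mtz} Y.~Minsky, A.~Trachtenberg, and R.~Zippel, ``Set reconciliation with nearly optimal communication complexity,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~9, 2003.
\bibitem{rabin} M.~O. Rabin, ``Fingerprinting by random polynomials,'' Harvard University, Tech. Rep. TR-15-81, 1981.
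\bibitem{cover} T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~1, 1973.
\bibitem{halasz} G.~Hal\'asz, ``Estimates for the concentration function of combinatorial number theory and probability,'' \emph{Period. Math. Hungar.}, vol.~8, 1977.
\bibitem{ukkonen} E.~Ukkonen, ``Algorithms for approximate string matching,'' \emph{Information and Control}, vol.~64, 1985.
\end{thebibliography}
\end{document}
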